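\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}

\title{The odderon with a running coupling:\\ the pole at $j=1$, its slope and the cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find analytically the high-energy behavior of the three-gluon odderon when the running coupling is introduced through the bootstrap, with a massive infrared regularization. Numerical work on the BLV family had indicated only a fixed cut, with zero slope and an amplitude falling with rapidity as $y^{-0.38}$. We prove that this amplitude tends to a nonzero constant, approached as $y^{-1/3}$. The full three-gluon equation has exactly one normalizable state at $j=1$, $t=0$. At small $t$ this state generates the Regge behavior $e^{\alpha' ty}$, with a positive slope given in closed form. At any fixed $t<0$ the leading term is proportional to $y^{-4/3}$ and has a factorized coefficient, which is calculated. The states outside the BLV family contribute there at most $y^{-2}$.
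\end{abstract}

\section{Introduction}

The odderon, the $C=-1$ partner of the pomeron, was proposed by L.~{\L}ukaszuk and B.~Nicolescu in 1973~\cite{ln}. The comparison of the TOTEM and D0 data has renewed the interest in it~\cite{totem}. In perturbative QCD it is a compound state of three reggeized gluons and obeys the BKP equation~\cite{bkp}. For a fixed coupling R.A.~Janik and J.~Wosiek found solutions with an intercept slightly below one~\cite{jw}. Then J.~Bartels, L.N.~Lipatov and G.P.~Vacca (BLV) built from antisymmetric pomeron states a family which forms a fixed cut starting at $j=1$~\cite{blv}. There are several arguments that this branch point survives higher-order corrections~\cite{higher}. Recently, however, non-planar quark loops were found to lower it at fixed coupling, under an assumption on the spectrum~\cite{pms}.

For the pomeron the running of the coupling changes the nature of the singularity: as L.N.~Lipatov showed, the leading part of the cut splits into poles~\cite{lip}. M.A.~Braun proposed to introduce the running in a way which preserves the bootstrap, and the resulting poles move with $t$~\cite{boot}. For the odderon two exact solutions with $j=1$ are known at $t=0$. N.~Armesto and M.A.~Braun noticed that a constant solves the three-gluon equation and is normalizable for a massive gluon. They argued, without claiming a proof, that it is the ground state~\cite{ab}. Later Braun extended the BLV construction to the running coupling and found that a function linear in the momentum solves the antisymmetric two-gluon equation~\cite{braun}.

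The most detailed study of this kernel is the numerical one by Braun and Vacca~\cite{bv}. They concluded that the odderon, unlike the pomeron, has only a continuous spectrum with a vanishing slope, and fitted the fall of the amplitude by $y^{-0.38}$. With another prescription for the coupling, Bartels, Contreras and Vacca also found a fixed cut~\cite{bcv}. Both calculations are restricted to the BLV family, and Ref.~\cite{bcv} stresses the difficulty of treating the other states.

In the present paper we solve the asymptotic problem for the kernel of Ref.~\cite{bv}, for the complete three-gluon equation and for all $t\le0$. The starting observation is that asymptotic freedom makes the linear solution normalizable, so that it gives a pole at the tip of the cut. Away from the forward direction the BLV map turns this solution into the constant one, and this fixes the slope. We obtain three results.
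\begin{itemize}
\item The amplitude studied in Ref.~\cite{bv} tends to a nonzero constant, with a correction $y^{-1/3}$, Eq.~\eqref{res2}.
\item At large $y$ and small $t$ the full amplitude is that of a Regge pole with the trajectory $1+\alpha't$, Eqs.~\eqref{slope} and \eqref{regge}.
\item At fixed $t$ the cut contributes $y^{-4/3}$ with a factorized coefficient, Eq.~\eqref{res3}.
\end{itemize}
No diffusion approximation is assumed. The estimates at large momenta needed in the derivations are proved in the Appendix.

\section{The odderon equation with the running coupling}

\subsection{Two and three gluons}

As in Ref.~\cite{bv}, the trajectory and the interaction are built from $\eta=bf/2\pi$, where $b=(11N_c-2N_f)/12$ and
\beq
f(k)=\frac1{g(k)}=(k^2+m^2)\,\ell(k),\qquad \ell(k)=\ln\frac{k^2+m^2}{\Lambda^2},\qquad m>\Lambda .
\eeq
Amputated functions of $n$ gluons with total momentum $q$, $t=-q^2$, are normalized with the measure
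\beq
d\mu_n=\delta^2\Big(\sum k_i-q\Big)\prod_i g(k_i)\,d^2k_i .
\eeq
Put $a(k)=\frac12f(k)\int d^2l\,g(l)g(k-l)$. Both $a$ and $|\nabla a|$ are $O(\ell)$. With $p=k_1+k_2$ the singlet kernel of a pair is
\beq
h_{12}\psi=[a(k_1)+a(k_2)]\psi+\int d^2l\,g(l)g(p-l)\Big[f(p)-\frac{f(k_1)f(p-l)+f(k_2)f(l)}{f(k_1-l)}\Big]\psi(l,p-l).
\label{h12}
\eeq
The Hamiltonians, with eigenvalues $E=1-j$, are
\beq
H_2=\kappa\,h_{12},\qquad H_3=\frac\kappa2\,(h_{12}+h_{23}+h_{31}),\qquad \kappa=\frac{N_c}{2\pi b}.
\eeq
Here $H_3$ acts in the space $\cH_3$ of totally symmetric functions and $H_2$ in the space $\cH_2$ of antisymmetric ones. We write the latter as $\phi(k)=-\phi(q-k)$, where $k=k_2$. Up to the factor $s$ and a constant, the odderon amplitude for impact factors $\Phi,\Phi'$ is
\beq
A(y,q)=\la\Phi'|e^{-yH_3}|\Phi\ra .
\eeq

Two integrals will play the main role. With $\ell_0=\ln(m^2/\Lambda^2)$ they are
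\beq
I=\int d^2k\,d^2l\,g(k)g(l)g(k+l),\qquad
N=\int d^2k\,k^2g^2(k)=\pi e^{\ell_0}\int_{\ell_0}^\infty\frac{e^{-x}}{x}\,dx .
\label{IN}
\eeq
The first is finite because of the mass. The second behaves at large momenta as $\int d\ell/\ell^2$ and is finite because the coupling runs.

\subsection{Splitting operators}

Let $S$ be the BLV map from two gluons to three, and $T$ the next map of the sequence found by Vacca~\cite{vacca}:
\begin{align}
S\phi&=\phi(k_1)+\phi(k_2)+\phi(k_3),\\
T\psi&=\psi(12,3,4)-\psi(23,4,1)+\psi(34,1,2)-\psi(41,2,3).
\end{align}
Here $i$ stands for $k_i$ and $12$ for $k_1+k_2$. Substitution gives $TS=0$ and $T1=0$. The adjoint of $S$ is
\beq
(S^\dagger\psi)(k)=\tfrac32[(J\psi)(k)-(J\psi)(q-k)],\quad
(J\psi)(k)=f(q-k)\int d^2l\,g(l)g(q-k-l)\,\psi(l,q-k-l,k).
\eeq

On antisymmetric functions the term with $f(p)$ in \eqref{h12} vanishes. The remaining terms give
\begin{align}
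(H_2\phi)(k)&=\frac\kappa2[(\cD\phi)(k)-(\cD\phi)(q-k)],\label{H2D}\\
(\cD\phi)(k)&=f(k)\int d^2l\,g(l)g(k-l)[\phi(k)-\phi(l)-\phi(k-l)].\nonumber
\end{align}
Since $(JS\phi)(k)=-(\cD\phi)(q-k)$, this is $\frac\kappa3S^\dagger S\phi$.

For a symmetric $\psi$ of compact support introduce the real numbers
\begin{align*}
X_1&=\int d\mu_3\,a(k_1)|\psi|^2,& X_2&=\int d\mu_4\,\psi^*(12,3,4)\,\psi(23,4,1),\\
X_3&=\int d\mu_2\,|J\psi|^2,& X_4&=\int d\mu_2\,(J\psi)^*(k)\,(J\psi)(q-k).
\end{align*}
The kinetic, exchange and separable terms of \eqref{h12} give $\la\psi|h_{12}|\psi\ra=2X_1-2X_2+X_3$. In $\|T\psi\|^2$ there are four squares, eight products of neighboring terms and four products of opposite terms, so that $\|T\psi\|^2=8X_1-8X_2+4X_4$. Finally $\|S^\dagger\psi\|^2=\frac92(X_3-X_4)$. Eliminating $X_4$ we get
\beq
H_2=\frac\kappa3\,S^\dagger S,\qquad H_3=\frac\kappa3\,SS^\dagger+\frac{3\kappa}8\,T^\dagger T .
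\label{squares}
\eeq
The first equality is the norm relation of Refs.~\cite{blv,vacca}. The mechanism behind the second is that of supersymmetric spin chains~\cite{susy}. We use them as tools.

We take $S$ and $T$ on their maximal domains. By Section~\ref{cut}, continuous functions of compact support are a core for $S$, $T$, their adjoints and the quadratic forms \eqref{squares}. Hence \eqref{squares} defines the Friedrichs extensions of the original kernels. Since $TS=0$, we have the standard orthogonal decomposition into invariant subspaces
\beq
\cH_3=\ker H_3\oplus\overline{\ran S}\oplus\overline{\ran T^\dagger},\qquad e^{-yH_3}S=S\,e^{-yH_2}.
\label{hodge}
\eeq
The second subspace is the BLV family.

\subsection{States with $j=1$}

For a constant vector $V$ put
\beq
\chi_V(k)=V\cdot(k-q/2),\qquad\text{so that}\qquad S\chi_V=-\tfrac12\,V\cdot q .
\label{chi}
\eeq
These functions are normalizable, with $\|\chi_V\|^2=N|V|^2/2$ at $q=0$. In that case they are the solutions of Ref.~\cite{braun}.

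For any number of gluons define
\beq
K^2=\max_i k_i^2+m^2,\qquad L=\ln(K^2/\Lambda^2).
\eeq
The sign $\lesssim$ means an inequality up to a constant, which may depend on the parameters of the kernel and on the fixed $q$. The following two facts are proved in Sections~\ref{opS} and~\ref{opT}.

(A) Let $\phi$ be antisymmetric and locally square integrable, with $\|S\phi\|<\infty$. Then $S\phi\in\overline{\ran S}$, and there is a $V$ with $V\cdot q=0$ such that
\beq
\|L^{-3/2}(\phi-\chi_V)\|\lesssim\|S\phi\| .
\label{hardy}
\eeq

(B) If $\psi\in\cH_3$ and $T\psi=0$, then $\psi=S\phi+c$, with $\phi$ antisymmetric and locally square integrable and $c$ a constant.

By (A) the only zero modes of $H_2$ are the $\chi_V$ with $V\cdot q=0$. Now let $H_3\psi=0$, that is $T\psi=S^\dagger\psi=0$, and write $\psi=S\phi+c$. For $q\ne0$ the constant can be absorbed into $\phi$ by \eqref{chi}. For $q=0$ it is itself a zero mode~\cite{ab}, because $S^\dagger1=3[a(q-k)-a(k)]$. In both cases $S\phi$ belongs to $\overline{\ran S}$ and is orthogonal to it, so it vanishes. Therefore
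\beq
\ker H_2=\{\chi_V:\ V\cdot q=0\},\qquad
\ker H_3=\begin{cases}\text{constants},&q=0,\\ \{0\},&q\neq0.\end{cases}
\label{kernels}
\eeq

\section{The slope}

The zero mode is not separated from the continuum by a gap, so ordinary perturbation theory in $q$ is not justified. We work instead with spectral measures.

\subsection{Low energies at small momentum transfer}

To compare different $q$ we use the variables $p_i=k_i-q/n$, in which the ratio of the measures at $q$ and at $0$ tends uniformly to one. Let $\Pi_\epsilon$ be the spectral projector of $H_n$ on $E\le\epsilon$, for $n=2$ or $3$. Suppose that $\Psi_q\to\Psi_0$ in norm and that $\Psi_0$ is orthogonal to the zero modes at $q=0$. Then
\beq
\|\Pi_\epsilon\Psi_q\|\to0\qquad\text{as }\epsilon\to0,\ q\to0 .
\label{noacc}
\eeq
Indeed, for $n=3$ Eq.~\eqref{hodge} allows us to approximate $\Psi_0$ arbitrarily well by $S\phi+T^\dagger F$, with $\phi$ and $F$ continuous and of compact support. Keep $\phi$ and $F$ fixed as functions of the $p_i$. By dominated convergence $S\phi+T^\dagger F$ is continuous in $q$. By \eqref{squares}, at every $q$,
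\[
\|\Pi_\epsilon S\phi\|^2\le\frac{3\epsilon}\kappa\|\phi\|^2,\qquad
\|\Pi_\epsilon T^\dagger F\|^2\le\frac{8\epsilon}{3\kappa}\|F\|^2 .
\]
This gives \eqref{noacc}. For $n=2$ one approximates $\Psi_0$ by $S^\dagger\psi$ in the same way.

\subsection{The Regge behavior}

Let $q=|q|e$ with a fixed unit vector $e$. Then $S\chi_e=-|q|/2$ and
\beq
\frac{H_2\chi_e}{q^2}=\frac{\kappa}{2|q|}\,[a(k)-a(q-k)]\ \longrightarrow\ \xi=\frac\kappa2\,e\cdot\nabla a
\eeq
in norm as $q\to0$. For any real vector $e'$ we have $\la\chi_{e'}|H_2\chi_e\ra=\frac\kappa3\la S\chi_{e'}|S\chi_e\ra$. In the limit this gives $\la\chi_{e'}|\xi\ra=\kappa I\,(e'\cdot e)/12$. Since $\la\chi_{e'}|\chi_e\ra=N(e'\cdot e)/2$, the function $\xi-\alpha'\chi_e$ is orthogonal to both forward zero modes if
\beq
\alpha'=\frac{\kappa I}{6N}=\frac{N_c}{12\pi b}\;
\frac{\int d^2k\,d^2l\;[f(k)f(l)f(k+l)]^{-1}}{\int d^2k\;k^2/f^2(k)} .
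\label{slope}
\eeq

Let $d\sigma_q(x)$ be the spectral measure of $H_2/q^2$ in the state $\chi_e$. Applying \eqref{noacc} to $(H_2/q^2-\alpha')\chi_e$ with $\epsilon=x_0q^2$, we find for each fixed $x_0$
\[
\int_0^{x_0}(x-\alpha')^2\,d\sigma_q(x)\to0 .
\]
The first moment of $\sigma_q$ tends to $\kappa I/12$, so the weight of $x>x_0$ is $O(1/x_0)$. Hence $\sigma_q$ converges weakly to $\frac N2\,\delta(x-\alpha')$.

Now pass to three gluons. Since $1=-2S\chi_e/|q|$, Eqs.~\eqref{squares} and \eqref{hodge} show that the spectral measure of $H_3/q^2$ in the constant state is $(12/\kappa)\,x\,d\sigma_q(x)$. Its total weight $\|1\|^2$ tends to $I$. The weight of any bounded neighborhood of $\alpha'$ tends to $6\alpha'N/\kappa$, which is also $I$. So this measure converges to $I\,\delta(x-\alpha')$. The functions $e^{-\tau x}$, $\tau\ge0$, are bounded and equicontinuous at $x=\alpha'>0$, and therefore
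\beq
\sup_{y\ge0}\big|\la1|e^{-yH_3}|1\ra-I\,e^{-\alpha'q^2y}\big|\to0\qquad(q\to0).
\eeq
By rotational invariance this does not depend on $e$.

Take finally any impact factors which are continuous in norm at $q=0$. Write $\Phi_q=\beta/\sqrt I+\Psi_q$ with $\beta=\la1|\Phi_0\ra/\sqrt I$, and similarly for $\Phi'$. We have $\|e^{-yH_3}\Psi_q\|\le\|\Pi_\epsilon\Psi_q\|+e^{-\epsilon y}\|\Psi_q\|$. So \eqref{kernels} and \eqref{noacc} give
\beq
A(y,q)=\beta'^*\beta\;e^{\alpha'ty}+o(1),\qquad y\to\infty,\quad t\to0,
\label{regge}
\eeq
in whatever way the two limits are taken. This is the exchange of a Regge pole with intercept one and slope \eqref{slope}. At small $t<0$ it appears as a peak of the spectral measure at $j=1+\alpha't$, whose width is $o(|t|)$.

The coupling $\beta$ vanishes for an impact factor which lies in the BLV family at $q=0$, such as that of a quark--antiquark pair. For three quarks there is no such constraint. For a fixed coupling $N$ diverges, so the mechanism which gives \eqref{slope} is absent.

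\section{The rapidity dependence}

We now keep $q$ fixed, zero or not, and use the notation
\beq
D=4\pi\zeta(3)\kappa,\qquad Y=9Dy=18\,\zeta(3)\,\frac{N_c}{b}\,y .
\eeq

\subsection{Diffusion in $\ln k^2$}

The diffusion picture with a running coupling is familiar for the pomeron~\cite{hkk}. We need it with a bound on the error. Consider $\phi_0(k)=(V\cdot k)\,v(\ell(k))$, where
\beq
|v^{(r)}(\ell)|\lesssim\omega\,\ell^{3-r},\qquad r=0,1,2,3,
\label{vb}
\eeq
and $\omega$ is a small parameter. Using the symmetry $l\leftrightarrow k-l$ and the reflection in the axis $k$, we get
\[
\cD\phi_0=-(V\cdot k)\int d\nu\,[v(\ell+\delta)-v(\ell)],\qquad
d\nu=2f(k)g(l)g(k-l)\,\frac{k\cdot l}{k^2}\,d^2l ,
\]
where $\ell=\ell(k)$ and $\delta=\ell(l)-\ell(k)$.

We need three moments of $\delta$ at large $k$. The regions where $|l|$ or $|k-l|$ is below $(m|k|)^{1/2}$ contribute $|k|^{-1/2}$ times powers of $\ell$. Elsewhere the mass gives only power corrections. Let $\vartheta$ be the angle between $k$ and $l$, and put $\Delta=2\cosh(\delta/2)-2\cos\vartheta$. Then $\ell(k-l)=\ell+\delta/2+\ln\Delta$ and
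\[
d\nu=\frac{\cos\vartheta}{\ell\,\Delta}\Big[1-\frac{3\delta/2+\ln\Delta}{\ell}+O\Big(\frac{\delta^2+\ln^2\Delta}{\ell^2}\Big)\Big]d\delta\,d\vartheta .
\]
The remainder is uniform, because $\ell(l)$ and $\ell(k-l)$ exceed $\ell/3$ in this region. The function $\Delta$ is even in $\delta$, and $\int d\vartheta\,\cos\vartheta/\Delta=2\pi/(e^{|\delta|}-1)$. Hence
\[
\int\delta\,d\nu=-\frac{12\pi\zeta(3)}{\ell^2}+O(\ell^{-3}),\qquad
\int\delta^2d\nu=\frac{8\pi\zeta(3)}{\ell}+O(\ell^{-2}),\qquad
\int|\delta|^3|d\nu|=O(\ell^{-1}).
\]
Taylor's formula and \eqref{vb} now give
\beq
\kappa\,\cD\phi_0=-D\,(V\cdot k)\Big(\frac{v''}{\ell}-\frac{3v'}{\ell^2}\Big)+O\Big(\omega\,\frac{|k|+m}{\ell}\Big).
\label{diff}
\eeq
For bounded $k$ all terms are $O(\omega)$, so \eqref{diff} holds everywhere.

We choose $v$ to solve $-D\ell^2(v'/\ell^3)'=\omega(1-v)$ with $v(0)=0$ and $v(\infty)=1$:
\beq
v=1-\frac{2}{\Gamma(4/3)}\Big(\frac z2\Big)^{4/3}\mathrm K_{4/3}(z),\qquad z=\frac23\sqrt{\frac{\omega\ell^3}{D}} .
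\eeq
This is an entire function of $\omega^{1/3}\ell$, with the expansion
\[
v=\frac{\omega\ell^3}{3D}-\frac{27\,\Gamma(2/3)}{4\,\Gamma(1/3)}\Big(\frac\omega{9D}\Big)^{4/3}\ell^4+\dots
\]
At infinity $1-v$ and its derivatives fall faster than exponentially, so \eqref{vb} holds. Dividing the equation by $\ell^2$ and integrating, we obtain
\beq
\int_0^\infty v\,\frac{d\ell}{\ell^2}=\frac{3\,\Gamma(2/3)}{\Gamma(1/3)}\Big(\frac\omega{9D}\Big)^{1/3}.
\label{vint}
\eeq

Put $\phi_\omega(k)=\frac12[\phi_0(k)-\phi_0(q-k)]$. It differs from $\phi_0$ by $O(\omega\ell^3)$, and $\cD$ maps this difference to $O(\omega\ell^4)$. So \eqref{H2D} and \eqref{diff} give
\beq
(\omega+H_2)\,\phi_\omega=\omega\chi_V+O(\omega K/L).
\label{approx}
\eeq

\subsection{The two-gluon amplitude}

Consider a function which is orthogonal to the zero modes and linear at infinity:
\beq
u=\chi_V+w,\qquad u\perp\ker H_2,\qquad\|L^{1/2}w\|<\infty .
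\label{u}
\eeq
Let $r=\omega u-(\omega+H_2)\phi_\omega$ and $M=\omega^{-1/3}$. We have the identity
\beq
\omega^2\la u|(\omega+H_2)^{-1}|u\ra=\omega\la u|\phi_\omega\ra+\la\phi_\omega|r\ra+\la r|(\omega+H_2)^{-1}|r\ra .
\label{ident}
\eeq
To estimate its terms, note that $K^2d\mu_2$ is comparable to $dL/L^2$ at large $K$ and that $|\phi_\omega|\lesssim K\min(1,L^3/M^3)$. By \eqref{approx}, $|r|\lesssim\omega\,w_0$, where $w_0=|w|+K/L$ does not depend on $\omega$ and $\|L^{1/2}w_0\|<\infty$.

The functions $ML^{-1/2}|\phi_\omega|$ are bounded in norm and tend to zero on bounded sets, hence weakly. Therefore $\la w|\phi_\omega\ra=o(1/M)$ and $\la\phi_\omega|r\ra=o(\omega/M)$. The main term is
\[
\la\chi_V|\phi_\omega\ra=\frac\pi2\,|V|^2\int_0^\infty v\,\frac{d\ell}{\ell^2}+O(\omega).
\]

For the last term of \eqref{ident}, split $r=r_<+r_>$ according to $L\le M$ or $L>M$. Dominated convergence gives $\|r_>\|=o(\omega M^{-1/2})$ and $\|L^{3/2}r_<\|=o(\omega M)$. For a zero mode $\chi$, both $\la r|\chi\ra=-\omega\la\phi_\omega|\chi\ra$ and $\la r_>|\chi\ra$ are $O(\omega/M)\|\chi\|$.

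Given any $\phi$ in the domain of $S$, take the zero mode $\chi$ supplied by \eqref{hardy}. Since the zero modes form a finite-dimensional space, $\|\chi\|\lesssim\|\phi\|+\|S\phi\|$. Then
\[
|\la r|\phi\ra|=|\la r_>|\phi\ra+\la r_<|\phi-\chi\ra+\la r_<|\chi\ra|\le o(\omega^{2/3})\big(\sqrt\omega\,\|\phi\|+\|S\phi\|\big).
\]
This means that $\la r|(\omega+H_2)^{-1}|r\ra=o(\omega^{4/3})$. With \eqref{vint} we arrive at
\beq
\la u|(\omega+H_2)^{-1}|u\ra=\frac{3\pi\,\Gamma(2/3)}{2\,\Gamma(1/3)}\,\frac{|V|^2}{(9D)^{1/3}}\;\omega^{-2/3}+o(\omega^{-2/3}).
\eeq

We now use Karamata's theorem and the monotone density theorem (\cite{bgt}, Section 1.7). If a monotone function $F(y)\ge0$ has the Laplace transform $(c+o(1))\,\omega^{-2/3}$ as $\omega\to0$, then $F=(c+o(1))\,y^{-1/3}/\Gamma(2/3)$. If $F'$ is also monotone, this relation may be differentiated. The function $\la u|e^{-yH_2}|u\ra$ is completely monotone. After polarization we find, for two functions of the form \eqref{u},
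\begin{align}
\la u'|e^{-yH_2}|u\ra&=\frac{\pi\,V'^*\cdot V}{2\,\Gamma(4/3)}\;Y^{-1/3}+o(y^{-1/3}),\label{tail}\\
\la u'|H_2e^{-yH_2}|u\ra&=\frac{\pi\,V'^*\cdot V}{6\,\Gamma(4/3)}\;\frac{Y^{-1/3}}{y}+o(y^{-4/3}).\label{tail1}
\end{align}

The quantity computed in Ref.~\cite{bv} is $\la\phi|e^{-yH_2}|\phi\ra$ at $q=0$, where $\phi$ has angular momentum one and a positive, rapidly falling radial profile. The projection of $\phi$ on the zero modes is $\chi_W$, with $W=(2/N)\int d^2k\,g^2\,k\,\phi$. For such a profile $W\ne0$. The remainder $\phi-\chi_W$ has the form \eqref{u} with $V=-W$. Thus
\beq
\la\phi|e^{-yH_2}|\phi\ra=\frac N2\,|W|^2\Big[1+\frac{\pi}{N\,\Gamma(4/3)}\;Y^{-1/3}+o(y^{-1/3})\Big].
\label{res2}
\eeq
The relative size of the correction does not depend on the profile. The fitted power $y^{-0.38}$ can therefore describe only a finite interval of rapidities. The pole is easily missed on a grid, since no gap separates it from the discretized continuum.

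\subsection{The three-gluon amplitude}

Let $\Phi$ be any bounded symmetric function. In Sections~\ref{blvc} and~\ref{rest} we prove that its decomposition \eqref{hodge} has the form
\beq
\Phi=\delta_{q,0}\,\frac{\beta}{\sqrt I}+Su+H_3\psi_* ,
\label{dec}
\eeq
where $u$ satisfies \eqref{u} and $\psi_*\in\overline{\ran T^\dagger}$ is normalizable. Here $\delta_{q,0}$ is one for $q=0$ and zero otherwise. The vector $V$ in \eqref{u} is a linear functional of $\Phi$.

The three components do not mix. The last one contributes $O(y^{-2})$, because $E^2e^{-yE}\le y^{-2}$. The second contributes $(3/\kappa)\la u'|H_2e^{-yH_2}|u\ra$. From \eqref{tail1} we obtain
\beq
A(y,q)=\delta_{q,0}\,\beta'^*\beta+\frac{18\pi^2\zeta(3)}{\Gamma(4/3)}\;V'^*\cdot V\;Y^{-4/3}+o(y^{-4/3}).
\label{res3}
\eeq
The power differs from that in \eqref{res2} because the BLV map multiplies the spectral measure by $E$.

As an example take the transition $\gamma^*\to\eta_c$ at $q\ne0$~\cite{etac}. Up to a factor depending on $q$ and the polarization, its impact factor is
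\[
\Phi=S\phi-\phi(0),\qquad\phi(k)=\frac{q\cdot(q-2k)}{\mathcal M^2+(q-2k)^2},\qquad\mathcal M^2=Q^2+4m_c^2 .
\]
By \eqref{chi}, $\Phi=S(\phi+\chi_V)$ with
\beq
V=\frac{2q}{\mathcal M^2+q^2}.
\eeq
The function $\phi+\chi_V$ is even under reflection in the axis $q$, hence orthogonal to the zero mode. So the coefficient in \eqref{res3} is explicit, and it is nonzero for $\gamma^*\gamma^*\to\eta_c\eta_c$.

\section{Conclusions}

With the running coupling introduced through the bootstrap, the odderon is more than a fixed cut. At $t=0$ it has a pole at the branch point $j=1$. At small $t$ this pole gives Regge behavior with the slope \eqref{slope}, so that the diffraction cone shrinks. If $t<0$ is fixed and $y$ grows further, the cut takes over and gives the power $y^{-4/3}$. These statements concern the whole three-gluon space. The component $\overline{\ran T^\dagger}$, which contains all remaining states, affects neither of the two leading laws.

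The exponents $1/3$ and $4/3$ come from very large momenta and do not depend on $m$ or $\Lambda$. The constant state and the value of the slope do depend on the infrared mass, as do the pomeron poles in this approach.

Our results are asymptotic, and we have not estimated the rapidity at which they set in. We have not continued the trajectory to the unphysical sheet or to $t>0$. Finally, the bootstrap kernel contains only a part of the next-to-leading corrections. We make no claim about the other parts, including the quark loops of Ref.~\cite{pms}, or about the prescription of Ref.~\cite{bcv}.

\section{Appendix. Estimates at large momenta}

Here $q$ is fixed, $x,y,z$ denote transverse momenta and $n$ labels momentum scales. Put $R_n=2^{n+1}(m+|q|)$ and let $B_n$ be the disc of radius $R_n$. Shell $1$ is the region $K\le R_1$, and shell $n\ge2$ is $R_{n-1}<K\le R_n$. On shell $n$ the logarithm $L$ is comparable to $n$. We write $\|\cdot\|_n$ for the norm restricted to this shell. A bounded three-gluon function has norm $O(1/R)$ in the region $K>R$.

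\subsection{Cutoffs}\label{cut}

The operators $S$ and $T$ are sums of splittings $p\to(l,p-l)$. Let such a splitting change $K$ into $K'$. Then
\beq
f(p)\int d^2l\,g(l)g(p-l)\big(\sqrt{K'/K}-1\big)^2\lesssim\frac1L .
\label{split}
\eeq
To see this, take $|l|\le|p-l|$ by symmetry. Then $K'\ge K/2$, $|K'-K|\le|l|$ and $f(p)g(p-l)\lesssim1$. For $|l|\le K$ the last factor in \eqref{split} is at most $l^2/K^2$. For $|l|>K$ it is at most $|l|/K$, while $f(p)\le K^2L$ and $g(p-l)\le g(l)\le1/(l^2L)$. Both regions give $O(1/L)$.

Suppose that $|\theta(K')-\theta(K)|\le\lambda(K)\,|\sqrt{K'/K}-1|$ for all $K'\ge K/2$. For $d=S$ or $T$, Eq.~\eqref{split} then gives
\beq
\|[d,\theta]\psi\|\lesssim\|\lambda L^{-1/2}\psi\| .
\label{comm}
\eeq
We use two cutoffs.
\begin{itemize}
\item $\theta_n$ equals $1$ for $K\le R_n$ and $0$ for $K\ge R_{n+1}$, and is linear in $\sqrt K$ in between. Here $\lambda^2\lesssim K/R_n$, and $\lambda=0$ for $K>R_{n+2}$.
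\item $\Theta_M$ equals $1$ for $L\le M$ and $0$ for $L\ge2M$, and is linear in $L$ in between. Here $\lambda^2\lesssim M^{-2}\min(1,e^{(L-M)/2})$, and $\lambda=0$ for $L>2M+\ln4$.
\end{itemize}
By dominated convergence,
\beq
[d,\Theta_M]\psi\to0\quad(M\to\infty)\qquad\text{if }\|L^{-3/2}\psi\|<\infty .
\label{comm0}
\eeq
Moreover the operator norm of this commutator, and so of its adjoint, is $O(1/M)$. On functions supported in a bounded region $S$, $T$ and their adjoints are bounded, since $a$ is locally bounded. This proves the statement about cores made after \eqref{squares}.

\subsection{The operator $S$}\label{opS}

Write $\delta u(x,y)=u(x)+u(y)-u(x+y)$. For antisymmetric $\phi$ we have $S\phi=\delta\phi(k_1,k_2)$. We use a stability property of the Cauchy equation: for any $u$ on $B_n$ there is a vector $v_n$ such that
\beq
\int_{B_n}|u-v_n\cdot x|^2\,d^2x\lesssim R_n^{-2}\int_{x,\,y,\,x+y\in B_n}|\delta u|^2\,d^2x\,d^2y .
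\label{cauchy}
\eeq

By scaling it is enough to consider the unit disc $B$. Average $\delta u$ over $y\in B\cap(B-x)$, a set whose area is bounded below. This writes $u$ as an average of $\delta u$ plus $\mathcal Ku$, where $\mathcal K$ has a bounded kernel, is compact and gives continuous functions. If \eqref{cauchy} failed, there would be a normalized sequence orthogonal to the linear functions with $\delta u\to0$. By compactness a subsequence would converge to a continuous solution of $\delta u=0$. Such a solution is linear, which is a contradiction.

Apply \eqref{cauchy} to $\phi$. On shell $i$ the three-gluon weight is at least $g^3(R_i)$. So the right-hand side is $\lesssim R_n^4n^3\varepsilon_n$, where
\[
\varepsilon_n=\sum_{i\le n+1}2^{i-n}\|S\phi\|_i^2 .
\]
The antisymmetric and symmetric parts of $\phi-v_n\cdot k$ are $\phi-\chi_{v_n}$ and $-v_n\cdot q/2$. We obtain
\beq
\|\phi-\chi_{v_n}\|_n^2\lesssim n\,\varepsilon_n,\qquad|v_{n+1}-v_n|^2\lesssim n^3\varepsilon_{n+1},\qquad|v_1\cdot q|^2\lesssim\varepsilon_1 .
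\label{local}
\eeq
Also $\|\chi_v\|_n^2\lesssim|v|^2/n^2$. The Schwarz inequality gives $|v_n-v_1|^2\le n^2\sum_{i<n}|v_{i+1}-v_i|^2/i$, whence
\[
\sum_n\frac{|v_n-v_1|^2}{n^5}\lesssim\sum_i\frac{|v_{i+1}-v_i|^2}{i^3}\lesssim\|S\phi\|^2 .
\]
This proves \eqref{hardy}, with $V$ the part of $v_1$ orthogonal to $q$. By \eqref{comm0}, $S(\Theta_M\phi)\to S\phi$, which completes the proof of (A).

Conversely, every element of $\overline{\ran S}$ equals $Su$ with $\|L^{-3/2}u\|<\infty$. This follows from \eqref{hardy} by taking a weak limit.

\subsection{The operator $T$}\label{opT}

We prove a quantitative form of (B). Let $\psi$ be symmetric and locally square integrable, with $\|T\psi\|<\infty$. Then there are an antisymmetric, locally square integrable $\phi$ and a constant $c$ such that
\beq
\|\psi-S\phi-c\|_n^2\lesssim n^{5/2}\tau_n,\qquad\tau_n=\sum_i2^{-|i-n|}\|T\psi\|_i^2 .
\label{poin}
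\eeq
Note that $\tau_i\le2^{|n-i|}\tau_n$. Write $\psi(x,y)$ for $\psi(x,y,q-x-y)$. Then $T\psi$ becomes
\[
\delta\psi(x,y,z)=\psi(x+y,z)-\psi(x,y+z)+\psi(x,y)-\psi(y,z).
\]

{\bf 1. One scale.} We use the smoothing argument familiar from the cohomology of Lie groups. Take the unit of momentum to be $R_n$, and let $\epsilon$ be the unweighted norm of $\delta\psi$ on $|x|,|y|,|z|\le4$.

Let $a_0,a_1,a_2$ be independent random vectors with a smooth even density in the unit disc, and denote averages over them by a bar. Put $x'=x+a_1-a_0$, $y'=y+a_2-a_1$ and
\[
\hat\psi(x,y)=\overline{\psi(x',y')},\qquad w(x)=\overline{\psi(x,a_1)-\psi(a_0,x')}.
\]
Direct substitution gives
\[
\psi-\hat\psi-\delta w=\overline{\delta\psi(a_0,x',y')-\delta\psi(x,a_1,y')+\delta\psi(x,y,a_2)} .
\]
The right-hand side has norm $O(\epsilon)$ on $|x|,|y|\le1$.

The function $\hat\psi$ is smooth and symmetric in $x,y$. The function $\delta\hat\psi$ is a smoothing of $\delta\psi$, so it is $O(\epsilon)$ together with its derivatives. Differentiate it in $z$ at $z=0$. With $G(x)=\nabla_y\hat\psi(x,0)$ we get
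\[
\nabla_y\hat\psi(x,y)=G(x+y)-G(y)+O(\epsilon).
\]
Differentiate this in $x$ and put $x=y$. The symmetry of $\hat\psi$ gives $\operatorname{curl}G=O(\epsilon)$, hence $G=\nabla U+O(\epsilon)$ for some $U$. Then $\hat\psi+\delta U$ has gradient $O(\epsilon)$ in $y$, and by symmetry in $x$. It is a constant up to $O(\epsilon)$, and a constant is $\delta$ of itself.

Restoring the scale and the weights in $\tau_n$, we have found $u_n$ such that
\beq
\int_{B_n\times B_n}|\psi-\delta u_n|^2\,d^2x\,d^2y\lesssim R_n^6\,n^4\tau_n .
\label{one}
\eeq

{\bf 2. Joining the scales.} By \eqref{cauchy} we can add linear functions to the $u_n$, one after another, so that $\int_{B_n}|u_{n+1}-u_n|^2\lesssim R_n^4n^4\tau_n$. Define $u=u_1$ on $B_1$ and $u=u_n$ on $B_n\setminus B_{n-1}$. Summing a geometric series, we see that $u-u_n$ obeys the same bound on $B_n$. So \eqref{one} holds for all $n$ with the single function $u$.

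Split $u=\phi+s$ into its antisymmetric and symmetric parts under $k\to q-k$. Then $\delta u=S\phi+s(k_1)+s(k_2)-s(k_3)$. Since $\psi$ is symmetric under $k_2\leftrightarrow k_3$, the difference $s(k_2)-s(k_3)$ obeys the bound \eqref{one}. Let $s_n$ be the mean of $s$ on $B_n$. It follows that
\[
\int_{B_n}|s-s_n|^2\lesssim R_n^4n^4\tau_n,\qquad|s_{n+1}-s_n|^2\lesssim R_n^2n^4\tau_n .
\]
The second bound also holds for $|s_n-s_1|^2$, again by a geometric series. Thus the totally symmetric function $\tilde\psi=\psi-S\phi-s_1$ obeys the bound \eqref{one}.

{\bf 3. The soft gluon.} On shell $n$ the two largest momenta carry the weight $O(R_n^{-4}n^{-2})$. By symmetry,
\[
\|\tilde\psi\|_n^2\lesssim R_n^{-4}n^{-2}Z_n^2,\qquad Z_n^2=\int_{B_n\times B_n}g(x)\,|\tilde\psi(x,y)|^2\,d^2x\,d^2y .
\]
The part $x\notin B_{n-1}$ is controlled by \eqref{one}, and so is $Z_1$. For $x\in B_{n-1}$ we average over $z\in B_{n-1}$ the identity
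\[
\tilde\psi(x,y)=\tilde\psi(x,z)+\tilde\psi(x+z,y-z)-\tilde\psi(z,y-z)-\delta\psi(x,z,y-z).
\]
The first term contributes at most $2Z_{n-1}$ to $Z_n$. For the next two we use \eqref{one} and $\int_{B_n}g\lesssim\ln(n+1)\lesssim n^{1/2}$. The squared norm of the last is $\lesssim R_n^4n^3\tau_n$. Therefore
\[
Z_n\le2Z_{n-1}+O\big(R_n^2\,n^{9/4}\tau_n^{1/2}\big).
\]
Iteration gives a convergent geometric series, so $Z_n^2\lesssim R_n^4n^{9/2}\tau_n$. This proves \eqref{poin}.

\subsection{The BLV component of an impact factor}\label{blvc}

Let $\Phi$ be bounded, and let $\psi=Su$ be its projection on $\overline{\ran S}$. Put $d_n=\|\psi\|_n^2$ and $e_n=\sum_{i>n}d_i$. We show that $e_n$ falls exponentially, by the hole-filling method~\cite{widman}.

Take the vectors $v_n$ of \eqref{local} for $u$. They satisfy $|v_n|\lesssim n^2$. Put $u_n=u-\chi_{v_n}$. Then
\[
S[(1-\theta_n)u_n]=(1-\theta_n)\psi+\rho_n,\qquad\rho_n=\tfrac12(1-\theta_n)\,v_n\cdot q-[S,\theta_n]u_n ,
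\]
and $\rho_n$ is supported in $K\ge R_{n-1}$. From \eqref{comm} and \eqref{local},
\[
\|\rho_n\|^2\lesssim2^{-n}+\sum_{i\le n+2}2^{i-n}\Big(\varepsilon_i+\frac{|v_i-v_n|^2}{i^3}\Big)\lesssim2^{-n}+\sum_{i\le n+3}2^{(i-n)/2}d_i .
\]
By (A), $\Phi-\psi$ is orthogonal to $(1-\theta_n)\psi+\rho_n$. Hence
\[
e_{n+1}\le\la\psi|(1-\theta_n)\psi\ra=\la\Phi|(1-\theta_n)\psi\ra+\la\Phi-\psi|\rho_n\ra .
\]
The Schwarz inequality then gives, for $n\ge2$,
\beq
e_{n+1}\le\tfrac12\,e_{n-1}+C\sum_{i\le n+3}2^{(i-n)/2}d_i+C\,2^{-n}.
\label{hole}
\eeq

Multiply \eqref{hole} by $W_n=2^{\gamma(n_0-|n-n_0|)}$, with $0<\gamma\le1/4$, and sum over $n$. The sum $\Sigma=\sum W_ne_n$ is finite. Since $d_n=e_{n-1}-e_n$, summation by parts gives $\sum W_nd_n\lesssim1+\gamma\Sigma$. We obtain
\[
\big(2^{-\gamma}-2^{\gamma-1}-C'\gamma\big)\,\Sigma\le C',
\]
with $C'$ independent of $\gamma$ and $n_0$. For small $\gamma$ the bracket is positive, and $e_n\lesssim2^{-\gamma n}$ follows.

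By \eqref{local}, $v_n$ converges exponentially to a vector $V$, and $\|u-\chi_V\|_n$ falls exponentially. In particular $u$ is normalizable. Subtracting its projection on the zero modes changes only $V$ and leaves $Su$ unchanged. So $u$ can be taken in the form \eqref{u}.

\subsection{The remaining component}\label{rest}

Let $\Xi$ be the projection of $\Phi$ on $\overline{\ran T^\dagger}$. By \eqref{kernels} and the preceding subsection, $\|\Xi\|_n$ falls exponentially.

First, $\Xi$ is orthogonal to every $S\phi+c$ whose shell norms grow at most as a power of $n$. Indeed, it is orthogonal to $S(\theta_n\phi)+c\in\ker T$. This function coincides with $S\phi+c$ for $K<R_{n-1}$, and by \eqref{comm} and \eqref{local} its norm grows at most as a power of $n$. One then lets $n\to\infty$.

It follows from \eqref{poin} that $|\la\Xi|\psi\ra|\lesssim\|T\psi\|$ on the domain of $T$. By the Riesz theorem, $\Xi=T^\dagger F$ with $F\in\overline{\ran T}$. Taking a weak limit in \eqref{poin}, we can write $F=T\psi$. Applying \eqref{poin} once more, we can choose $\psi$ so that $\|\psi\|_n^2\lesssim n^{5/2}\tau_n$.

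It remains to show that $\psi$ is normalizable. Multiply $\Xi=T^\dagger F$ by $(\Theta_{M'}-\Theta_M)\psi$ and let $M'\to\infty$, using \eqref{comm0}. This gives
\[
\la F|(1-\Theta_M)F\ra=\la\Xi|(1-\Theta_M)\psi\ra+\la F|[T,\Theta_M]\psi\ra .
\]
Let $\mathcal E(M)=\int_{L>M}d\mu_4\,|F|^2$. The first term on the right is exponentially small in $M$. In the second, the commutator is supported in $L\ge M-\ln4$. By \eqref{comm} its squared norm is $\lesssim M^{-1/2}\mathcal E(M/4)$, up to an exponentially small term. Thus, for some $\gamma'>0$,
\[
\mathcal E(2M)\lesssim M^{-1/4}\,\mathcal E(M/4)+e^{-\gamma'M}.
\]
By iteration $\mathcal E(M)$ falls faster than any power of $M$. Therefore $\sum n^{5/2}\tau_n<\infty$ and $\psi\in\cH_3$.

Let $\psi_*$ be the projection of $8\psi/3\kappa$ on $\overline{\ran T^\dagger}$. Then $S^\dagger\psi_*=0$, and \eqref{squares} gives $H_3\psi_*=\Xi$. This completes the proof of \eqref{dec}.

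\end{document}
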